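\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\EFC}{\textsc{EF1-Completion}}
\newcommand{\EFPOC}{\textsc{EF1+PO-Completion}}
\newcommand{\MMSC}{\textsc{MMS-Completion}}

\title{Simpler Proofs for Fair Completion of Indivisible Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{completion} problem, some indivisible goods already have owners, and the task is to distribute the others so that the overall outcome is fair. Prakash HV, Igarashi, and Vaish proved that deciding whether there is a completion that is envy-free up to one good (EF1) is NP-complete, even if valuations are binary additive and the pre-assigned part is Pareto optimal. We give a simpler proof. It starts from \textsc{Independent Set} instead of \textsc{Equitable Coloring}, and needs neither color classes nor a counting argument. We also simplify their two longest proofs, both for lexicographic valuations: the hardness of EF1 completion and the polynomial-time algorithm for maximin share (MMS) completion. For the latter, an explicit formula for the maximin share replaces an induction and a case analysis.
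\end{abstract}

\section{Introduction}

A division of indivisible goods does not always start from scratch. A will may name the heirs of a few possessions, or a timetable may reserve some seats in advance. Prakash HV, Igarashi, and Vaish~\cite{PIV} call such goods \emph{frozen} and ask when the frozen allocation can be completed fairly.

Without frozen goods, an allocation that is envy-free up to one good (EF1) can always be found efficiently~\cite{LMMS,Budish}. With frozen goods, there may be none. Suppose that two agents value every good at $1$, and that $k+1$ goods are frozen with the second agent. Then the first agent must receive at least $k$ further goods, which may not be available. Our proof of the main theorem of~\cite{PIV} is this example, together with onlookers who object when certain pairs of goods go to the first agent.

\begin{table}[h]
\centering\small
\begin{tabular}{>{\raggedright\arraybackslash}p{4.1cm}>{\raggedright\arraybackslash}p{5.5cm}>{\raggedright\arraybackslash}p{5.2cm}}
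\toprule
Result & Proof in~\cite{PIV} & Proof given here\\
\midrule
EF1, binary: NP-complete (Theorem~\ref{thm:binary})
& Theorem 1: \textsc{Equitable Coloring}; one agent per color; a count locates every good
& \textsc{Independent Set}; two agents besides the edges; no count\\[3pt]
EF1, lexicographic: NP-complete (Theorem~\ref{thm:lexEF})
& Theorem 3: hypergraph \textsc{Rainbow Coloring}; three kinds of agents
& Graph \textsc{3-Coloring}; two kinds of agents\\[3pt]
MMS, lexicographic: polynomial time (Theorem~\ref{thm:lexMMS})
& Theorem 5: recursive algorithm for the share, induction, case analysis, exchange, matching
& One pigeonhole lemma, exchange, matching\\
\bottomrule
\end{tabular}
\caption{The three theorems and the ingredients of their proofs. Numbers in the middle column refer to the arXiv version of~\cite{PIV}.}
\label{tab:results}
\end{table}

\paragraph{Our Contributions.}
We take the main theorem of~\cite{PIV} to be its Theorem~1, the hardness of EF1 completion for binary valuations. We prove it at full strength, and do the same for the two theorems that separate EF1 from MMS under lexicographic valuations (see Table~\ref{tab:results}). The statements are all from~\cite{PIV}; our contribution is the proofs.
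\begin{itemize}
\item For \emph{binary additive} valuations, the original reduction has to keep all goods away from the onlookers. It does so by creating demands that use up the supply exactly, which is why it needs an equitable coloring. We observe that the onlookers need not be kept empty-handed. One demand is then enough, and the onlookers themselves absorb the leftover goods.
\item For \emph{lexicographic} valuations, the reduction for EF1 no longer needs hypergraphs or the auxiliary agents indexed by hyperedge--vertex pairs. For MMS, we describe directly all bundles that meet an agent's share. This one lemma does the work of Proposition~4 and Lemma~3 of~\cite{PIV}.
\end{itemize}
The only outside results we use are the NP-completeness of \textsc{Independent Set} and \textsc{3-Coloring}, and a polynomial-time algorithm for bipartite matching.

\paragraph{Related Work.}
The closest work is~\cite{PIV}, and we know of no other proofs of these theorems. We retain its two devices for binary valuations: a frozen pile that creates a demand, and one agent per edge who approves the two endpoints. Its reduction in turn follows a use of \textsc{Equitable Coloring} by Hosseini et al.~\cite{HSVWX}.

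Encoding independent sets by envy is not new. Bu et al.~\cite{BLLST} do so with edge agents and vertex goods to show that maximizing welfare over EF1 allocations is hard. Igarashi, Manurangsi, and Yoneda~\cite{IMY}, who study goods with conflicts, use an agent who can catch up with the others only by taking a large independent set. Chandramouleeswaran, Nimbhorkar, and Rathi~\cite{CNR} reduce \textsc{Independent Set} to restoring EF1 by transfers. Extending a fixed allocation to an exactly envy-free one is studied by Deligkas et al.~\cite{DEGGI} and Bentert et al.~\cite{BBDJK}.

For lexicographic valuations without frozen goods, Hosseini et al.~\cite{HSVX} show that an agent receives its maximin share exactly when it has one of its best $n-1$ goods or all of the other goods. Lemma~\ref{lem:share} extends this to frozen goods. The exchange and matching steps that follow the lemma are from~\cite{PIV}.

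\section{Preliminaries}

\paragraph{Problem instance.}
There are agents $N=\{1,\dots,n\}$ and a set $M$ of $m$ goods. Each agent $i$ has a nonnegative additive valuation $v_i$ and a \emph{frozen} bundle $F_i\subseteq M$. The frozen bundles are pairwise disjoint and may be empty. The \emph{unallocated} goods are $U=M\setminus\bigcup_i F_i$. A \emph{completion} is a partition $(C_1,\dots,C_n)$ of $U$ into possibly empty parts; it gives agent $i$ the bundle $A_i=F_i\cup C_i$.

\paragraph{Fairness notions and Pareto optimality.}
Agent $i$ has \emph{EF1-envy} towards $j$ if $A_j\neq\emptyset$ and $v_i(A_j\setminus\{g\})>v_i(A_i)$ for all $g\in A_j$. A completion is \emph{EF1} if no agent has EF1-envy. The \emph{maximin share} of $i$ is
\[
\mu_i=\max_{(C_1,\dots,C_n)}\ \min_{j\in N}\ v_i(F_j\cup C_j),
\]
where the maximum is over completions. A completion is \emph{MMS} if $v_i(A_i)\ge\mu_i$ for all $i$. An allocation of a set of goods is \emph{Pareto optimal} (PO) if no redistribution of those goods helps some agent and hurts none. For a property $p$, the problem \textsc{$p$-Completion} asks whether some completion yields an allocation with property $p$. Since EF1 can be checked pair by pair, \EFC{} is in NP.

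\paragraph{Binary additive valuations.}
Here each good is worth $0$ or $1$ to each agent, and an agent \emph{approves} the goods worth $1$. Thus EF1 says that $v_i(A_j)\le v_i(A_i)+1$ for all $i,j$. An allocation is PO if and only if every good that has an approver is held by one: such an allocation maximizes total utility, and any other is improved by moving a good to an approver.

\paragraph{Lexicographic valuations.}
Here each agent $i$ has a strict ranking $\succ_i$ of $M$. Of two distinct bundles, it prefers the one that contains the best good of their symmetric difference. We let $v_i$ be any additive valuation inducing this order, such as the one that values the $r$th best good at $2^{m-r}$. Distinct bundles then have distinct values.

\section{Binary Additive Valuations}

\paragraph{Envy-Freeness Up to One Good.}
We begin with the main theorem.

\begin{theorem}[{\cite[Theorem 1]{PIV}}]\label{thm:binary}
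\EFC{} is NP-complete on instances with binary additive valuations and a Pareto optimal frozen allocation.
\end{theorem}

The idea is that an agent who approves just two goods has EF1-envy exactly when some other agent holds both. It does not matter where the remaining goods go. Hence an agent who is forced to take many goods is forced to take an independent set.

Formally, \textsc{Independent Set} asks whether a simple graph $G=(V,E)$ has $k$ pairwise nonadjacent vertices. It is NP-complete~\cite{Karp}. We may assume that $G$ has no isolated vertices (delete them and decrease $k$ by their number) and that $k\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
The goods are the vertices of $G$ and a set $D$ of $k+1$ further goods. Two agents $a$ and $b$ approve every good. Each edge $e\in E$ is also an agent, and approves only its two endpoints. The set $D$ is frozen with $b$, and nothing else is frozen. This frozen allocation is PO because $b$ approves $D$.

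Suppose that a completion is EF1. Since $b$ holds $D$, agent $a$ holds at least $k$ goods, all of them vertices. If $a$ held both endpoints of an edge $e$, then $e$ would value $A_a$ at $2$ and its own bundle at $0$. So $A_a$ is an independent set of size at least $k$.

Conversely, let $I$ be an independent set of size $k$. Give $I$ to $a$, and give each other vertex to any edge containing it. Every bundle has at most $k+1$ goods, and $a$ and $b$ have utility at least $k$, so neither has EF1-envy. An edge $e$ has no EF1-envy either, since neither $I$, nor $D$, nor a different edge contains both endpoints of $e$.
\end{proof}

The completion in the last paragraph gives every good to an approver, so it is PO. Since PO is easy to check for binary valuations, the same proof covers the combination with efficiency.

\begin{corollary}[{\cite[Corollary 1]{PIV}}]
Under binary additive valuations, \EFPOC{} is NP-complete.
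\end{corollary}

\section{Lexicographic Valuations}

\paragraph{Envy-Freeness Up to One Good.}
As noted in~\cite{PIV}, agent $i$ has EF1-envy towards $j$ if and only if $A_j$ contains two goods that $i$ prefers to every good in $A_i$. Indeed, if there are two such goods, one survives any deletion. If there is at most one, delete the good of $A_j$ that $i$ likes best; each good that remains is worse than some good of $A_i$.

\begin{theorem}[{\cite[Theorem 3]{PIV}}]\label{thm:lexEF}
Under lexicographic valuations, \EFC{} is NP-complete.
\end{theorem}

We reduce from \textsc{3-Coloring}, the NP-complete problem of coloring the vertices of a graph $G=(V,E)$ with three colors so that adjacent vertices differ~\cite{GJS}. The construction is a pared-down form of the one in~\cite{PIV}.

\begin{proof}
There are three \emph{color} agents and a set of \emph{guards}. Each guard $x$ watches a set $W_x\subseteq V$: for each edge, one guard watches its two endpoints, and for each vertex, two guards watch that vertex alone. Every agent $x$ has one frozen good $f_x$, and the unallocated goods are the vertices. A color agent ranks its frozen good first. A guard $x$ has the ranking
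\[
W_x\ \succ_x\ \{f_y : y\neq x\text{ is a guard}\}\ \succ_x\ f_x\ \succ_x\ \text{all other goods}.
\]
Unspecified comparisons are arbitrary.

Given a proper coloring, give each vertex to the agent of its color. Each color agent has its best good. For each guard $x$, the goods ranked above $f_x$ lie in pairwise different bundles. So the completion is EF1.

Conversely, consider an EF1 completion. Suppose that a guard $x$ receives a vertex $u$. Choose a guard $y\ne x$ with $W_y=\{u\}$. The best good held by $y$ is $f_y$, and $y$ prefers both $u$ and $f_x$ to it, contradicting EF1. So all vertices go to color agents. No color agent holds both endpoints of an edge, or the guard of that edge would have EF1-envy. The completion is therefore a proper coloring.
\end{proof}

\paragraph{Maximin Share.}
For MMS, the completion problem is tractable.

\begin{theorem}[{\cite[Theorem 5]{PIV}}]\label{thm:lexMMS}
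Under lexicographic valuations, there is a polynomial-time algorithm for \MMSC{}.
\end{theorem}

The idea is to count the pieces that no completion can split. A \emph{block} is a nonempty frozen bundle or a singleton $\{g\}$ with $g\in U$. The blocks partition $M$. If there are fewer than $n$ blocks, every completion leaves some bundle empty, so all shares are $0$ and every completion is MMS. Assume from now on that there are at least $n$ blocks.

For each agent $i$, let $H_i$ be the shortest initial segment of $\succ_i$ that meets $n-1$ blocks. It meets exactly $n-1$, since each good lies in one block. Split the unallocated goods into
\[
T_i=U\cap H_i\qquad\text{and}\qquad L_i=U\setminus H_i.
\]
Then $H_i$ meets $n-1-|T_i|$ of the $n$ frozen bundles, and so misses exactly $|T_i|+1$ of them, counting empty ones. Let $B_i$ be a bundle that $i$ values most among those it misses.

\begin{lemma}\label{lem:share}
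We have $\mu_i=v_i(B_i\cup L_i)$. For $C\subseteq U$, the bundle $F_i\cup C$ is worth at least $\mu_i$ to $i$ if and only if it meets $H_i$ or equals $B_i\cup L_i$.
\end{lemma}

\begin{proof}
Compare a bundle $F_j\cup C$, where $C\subseteq U$, with $B_i\cup L_i$. If $F_j\cup C$ meets $H_i$, it is better for $i$, because $B_i\cup L_i$ misses $H_i$. If it misses $H_i$, it is no better, because $v_i(F_j)\le v_i(B_i)$ and $C\subseteq L_i$.

In any completion, at most $n-1$ bundles meet $H_i$, so some bundle misses it. Hence $\mu_i\le v_i(B_i\cup L_i)$. For the reverse inequality, add $L_i$ to $B_i$, and add one good of $T_i$ to each of the other $|T_i|$ frozen bundles that miss $H_i$. Then all bundles but $B_i\cup L_i$ meet $H_i$.

The second statement is the comparison above with $j=i$, since distinct bundles have distinct values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lexMMS}]
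Call agent $i$ \emph{needy} if $v_i(F_i)<\mu_i$; other agents can be ignored. By Lemma~\ref{lem:share}, a needy agent $i$ receives its share if and only if
\begin{itemize}
\item[(a)] $C_i$ contains a good of $T_i$, or
\item[(b)] $F_i=B_i$ and $C_i=L_i$.
\end{itemize}
In case (b), $L_i\ne\emptyset$ because $i$ is needy. If two needy agents $i,j$ are both in case (b), then $L_i$ and $L_j$ are disjoint, so $L_j\subseteq T_i$ and $L_i\subseteq T_j$. Exchanging $C_i$ and $C_j$ moves both to case (a). Thus, if there is an MMS completion, there is one with at most one needy agent in case (b).

The algorithm tries each possibility for that agent: none, or a needy $i$ with $F_i=B_i$, who is given $L_i$. It then looks for a matching that gives every other needy agent $j$ a distinct remaining good from $T_j$. An MMS completion exists if and only if one of these attempts succeeds, since leftover goods can be assigned arbitrarily without lowering any utility. The sets $H_i$ and $B_i$ are read off the rankings, and there are at most $n+1$ bipartite matching problems, each solvable in polynomial time~\cite{HK}.
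\end{proof}

\section{Conclusion}

The hardness of EF1 completion for binary valuations needs only one agent who must catch up, and onlookers who each care about two goods. For lexicographic valuations, the maximin share is determined by the point at which an agent's ranking has reached $n-1$ blocks. It would be interesting to see whether Lemma~\ref{lem:share} also helps with completions that are both MMS and Pareto optimal, a problem left open in~\cite{PIV}.

\end{document}
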